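\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}

\def\H{\mathcal H}
\def\K{\mathcal K}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\B{\mathcal B}
\def\W{\mathcal W}
\def\ZZ{\mathbf Z}
\def\CCC{\mathbf C}
\def\TT{\mathbf T}
\def\Un{\mathbf 1}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\step}[1]{\vskip.2cm\noindent$\bullet$ {\it #1 step.}}

\begin{document}

\title[Universal unitary duals]{Universal unitary duals for groups with a free subgroup and for wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle a question of S.~Thomas by showing that every countable group $G$ with a non-abelian free subgroup is representation universal: the unitary dual of any countable group is Borel reducible to that of $G$. In fact, the category of representations of any separable unital $C^*$-algebra embeds fully in the category of unitary representations of $G$. It follows that all such groups, among them $\SL_n(\ZZ)$ for $n\geq 2$, have Borel isomorphic duals, and that their representations generate every properly infinite von Neumann algebra with separable predual. We prove the same for the wreath product $C\wr\Gamma$ of a non-trivial countable abelian group $C$ with any non-amenable countable group $\Gamma$. This gives a characterization of amenability, as well as representation universal groups of finite exponent.
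\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a countable group. Its irreducible unitary representations, realized on one fixed Hilbert space of each dimension, form a standard Borel space $\Irr(G)$. The unitary dual $\widehat G$ is the quotient of this space by unitary equivalence, with the quotient (Mackey) Borel structure. We use the same notation for a separable unital $C^*$-algebra $A$.

By theorems of Glimm and Thoma (\cite{Gli}, \cite{Thoma}), the points of $\widehat G$ admit a Borel parametrization by real numbers only when $G$ is virtually abelian. The remaining duals can still be compared with one another. One says that $\widehat A$ is \textbf{Borel reducible} to $\widehat G$ if some Borel map $\Irr(A)\to\Irr(G)$ induces an injection $\widehat A\to\widehat G$. Following Thomas \cite{Thomas}, we call $G$ \textbf{representation universal} if the dual of every countable group is Borel reducible to $\widehat G$. The following is known:
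\begin{itemize}
\item all amenable countable groups which are not virtually abelian have Borel bireducible duals (\cite{Thomas}, building on \cite{Ell});
\item the free group $F_2$ is representation universal \cite{Thomas}, and hence so is every countable group which has $F_2$ as a quotient;
\item no amenable group is representation universal. This comes from Lupini's recent solution of Dixmier's problem \cite{Lup}.
\end{itemize}

Thomas asked whether it is enough for $G$ to have $F_2$ as a \emph{subgroup}. The difficulty is that induction from an arbitrary subgroup preserves neither irreducibility nor inequivalence. For particular groups, such as $\SL_n(\ZZ)$, one can induce from specially placed subgroups, as is done for other purposes in \cite{Bek}, \cite{BeK} and \cite{Bou}. We answer the question in general, with no assumption on the position of the free subgroup.

Our result is about all representations and their intertwining operators. We say that $A$ \textbf{embeds fully} in $G$ if, to every representation $(\sigma,\K_\sigma)$ of $A$, one can attach a unitary representation $(\pi_\sigma,\H_\sigma)$ of $G$ and an isometry $V_\sigma:\K_\sigma\to\H_\sigma$ in such a way that:
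\begin{itemize}
\item[(E1)] for every $T\in\Hom_G(\pi_\sigma,\pi_\tau)$ there is $T_0\in\Hom_A(\sigma,\tau)$ with $TV_\sigma=V_\tau T_0$, and $T\mapsto T_0$ is a bijection between these two spaces of intertwining operators;
\item[(E2)] there is a function $\Phi:G\to A$, independent of $\sigma$, such that $V_\sigma^*\pi_\sigma(g)V_\sigma=\sigma(\Phi(g))$ for all $g\in G$.
\end{itemize}
Throughout, Hilbert spaces are separable and representations of algebras are unital.

\begin{theorem}\label{Theorem1}
Let $G$ be a countable group containing a non-abelian free subgroup. Then every separable unital $C^*$-algebra embeds fully in $G$.
\end{theorem}

\begin{corollary}\label{Cor1}
Let $G$ be as in Theorem~\ref{Theorem1}.
\begin{itemize}
\item[(i)] $\widehat A$ is Borel reducible to $\widehat G$ for every separable unital $C^*$-algebra $A$. In particular, $G$ is representation universal.
\item[(ii)] The Borel spaces $\widehat G$ and $\widehat{F_2}$ are isomorphic.
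\item[(iii)] Let $\N$ be a von Neumann algebra with separable predual. Then $\N\cong\pi(G)'$ for some unitary representation $\pi$ of $G$. If $\N$ is properly infinite, then $\N\cong\pi(G)''$ for some $\pi$.
\end{itemize}
Moreover, a countable linear group is representation universal if and only if it is not amenable.
\end{corollary}

Item (iii) may be compared with Mar\'echal's theorem \cite{Mar}, by which a separable $C^*$-algebra which is not of type I generates every infinite \emph{hyperfinite} factor.

Our second result shows that free subgroups are not necessary. For groups $C$ and $\Gamma$, let $C\wr\Gamma=C^{(\Gamma)}\rtimes\Gamma$ be the restricted wreath product.

\begin{theorem}\label{Theorem2}
Let $\Gamma$ be a non-amenable countable group and $C$ a non-trivial countable abelian group. Then every separable unital $C^*$-algebra embeds fully in $G=C\wr\Gamma$. Items (i)--(iii) of Corollary~\ref{Cor1} hold for this group.
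\end{theorem}

\begin{corollary}\label{Cor2}
\begin{itemize}
\item[(i)] A countable group $\Gamma$ is amenable if and only if $(\ZZ/2\ZZ)\wr\Gamma$ is not representation universal.
\item[(ii)] The free Burnside group $B(d,nq)$ is representation universal for $d\geq3$, $q\geq2$ and odd $n\geq665$.
\end{itemize}
\end{corollary}

Our starting point is the way in which Bekka \cite{Bek} produces infinite characters. He takes an induced representation, or a member of the Julg--Valette family \cite{JuV} with coefficients $t^{d(gx,y)}$, and isolates a finite dimensional block in it. The algebra generated by the representation then contains a non-zero compact operator. We isolate instead a block which carries an \emph{arbitrary} representation $\sigma$. To do so, we tensor $\sigma$ with a Julg--Valette representation of a free group of infinite rank and induce. The projection onto the block is found through weak limits of the free generators, a device which Pytlik and Szwarc \cite{PyS} used to prove irreducibility for the free group itself. The main work is to keep the other blocks of the induced representation out of these limits.
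\begin{itemize}
\item For Theorem~\ref{Theorem1}, we choose the free generators so that they satisfy no accidental equation with coefficients in $G$. The equations which cannot be avoided come from the virtual centralizer of the free subgroup, and a twist by a generic pure state removes their effect.
\item For Theorem~\ref{Theorem2}, the free group is the measurable one of Gaboriau--Lyons \cite{GaL} and Bowen \cite{Bow}, and we twist by a random cocycle. The passage through wreath products to Burnside groups is borrowed from the work of Monod and Ozawa \cite{MoO} on unitarizability.
\end{itemize}

\begin{remark}
The isolating projection is obtained in $\pi_\sigma(G)''$, not in $\pi_\sigma(C^*(G))$. So, unlike in \cite{Bek}, our representations need not be traceable. Also, we make no claim about non-amenable groups which have neither a free subgroup nor a quotient as in Theorem~\ref{Theorem2}.
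\end{remark}

Section~\ref{S1} contains a criterion for full embeddings and a study of equations in free groups. We prove Theorem~\ref{Theorem1} and Corollary~\ref{Cor1} in Section~\ref{S2}, and Theorem~\ref{Theorem2} and Corollary~\ref{Cor2} in Section~\ref{S3}.

\section{Some preliminary results}\label{S1}

We denote by $L$ the free group on $s_1,s_2,s_3$, and we identify its unitary representations with the representations of $C^*(L)$. We denote by $F$ the free group on $a,b$, and by $|k|$ the length of $k\in F$.

\subsection{Full embeddings}

\begin{lemma}\label{Lem-Consequences}
Assume that $A$ embeds fully in $G$.
\begin{itemize}
\item[(i)] $\pi_\sigma(G)'\cong\sigma(A)'$. If $\sigma(A)''$ is properly infinite, then $\pi_\sigma(G)''\cong\sigma(A)''$.
\item[(ii)] $\widehat A$ is Borel reducible to $\widehat G$.
\end{itemize}
\end{lemma}

\begin{proof}
The bijections $T\mapsto T_0=V_\tau^*TV_\sigma$ preserve products, adjoints and identity operators. So the two commutants are isomorphic, and $\pi_\sigma\cong\pi_\tau$ if and only if $\sigma\cong\tau$.

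The range of $P=V_\sigma V_\sigma^*$ is invariant under $\pi_\sigma(G)'$, so $P$ lies in $\M=\pi_\sigma(G)''$. Its central support is $1$, since $T\mapsto TP$ is injective on $\M'$. Taking the commutant of $\M'P$ gives $P\M P\cong\sigma(A)''$. If this algebra is properly infinite, then $P$ is equivalent to $1$ in $\M$. This proves (i).

Let $\sigma\in\Irr(A)$, and let $v$ be a unit vector depending only on the dimension of $\sigma$. Then $\pi_\sigma$ is irreducible, so it is the GNS representation of $g\mapsto\langle\sigma(\Phi(g))v\mid v\rangle$. This function depends continuously on $\sigma$. Enumerate $G$ and apply the Gram--Schmidt process to the vectors $\pi_\sigma(g)V_\sigma v$. In the resulting basis, the coefficients of $\pi_\sigma$ are Borel functions of $\sigma$. This proves (ii).
\end{proof}

The next lemma is a familiar matrix trick (compare \cite{KrS}).

\begin{lemma}\label{Lem-Three}
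If $C^*(L)$ embeds fully in $G$, then every separable unital $C^*$-algebra $A$ embeds fully in $G$, with all $\pi_\sigma$ infinite dimensional.
\end{lemma}

\begin{proof}
Let $(u_n)_{n\in\ZZ}$ be unitaries generating $A$. Given $(\sigma,\K)$, define a representation $\tilde\sigma$ of $L$ on $\ell^2(\ZZ,\K)$ by letting $s_1$ act by the shift, $s_2$ by $\bigoplus_n e^{in}$, and $s_3$ by $\bigoplus_n\sigma(u_n)$. Let $\tilde V$ be the inclusion of the $0$-th coordinate.

An operator intertwining $\tilde\sigma$ and $\tilde\tau$ is diagonal because of $s_2$, and its diagonal is constant because of $s_1$. Because of $s_3$, this constant belongs to $\Hom_A(\sigma,\tau)$. So (E1) holds.

For $w\in L$, we have $\tilde V^*\tilde\sigma(w)\tilde V=\sigma(\Psi(w))$, where $\Psi(w)\in A$ is a scalar multiple of a word in the $u_n$. Taking $\sigma$ faithful, we see that $\Psi$ extends to a linear contraction $C^*(L)\to A$. Now compose $\sigma\mapsto\tilde\sigma$ with the given full embedding.
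\end{proof}

\subsection{Isolated blocks}

Let $\phi:G\to\B(\K)$ be positive definite with $\phi(e)=1$. A \textbf{minimal dilation} of $\phi$ consists of a unitary representation $(\pi,\H)$ of $G$ and an isometry $V:\K\to\H$ such that $V^*\pi(g)V=\phi(g)$ and $\pi(G)V\K$ is total in $\H$. It exists and is unique up to unitary equivalence.

The following criterion plays the role which compact operators play in \cite{Bek}.

\begin{lemma}\label{Lem-Criterion}
Let $\Phi:G\to C^*(L)$ be such that $\Phi(e)=1$ and $\sigma\circ\Phi$ is positive definite for every representation $\sigma$ of $L$. Let $(\pi_\sigma,V_\sigma)$ be the minimal dilation of $\sigma\circ\Phi$, and set $\M_\sigma=\pi_\sigma(G)''$. Assume that, for every $\sigma$,
$$
V_\sigma V_\sigma^*\in\M_\sigma\qquad\text{and}\qquad\sigma(s_i)\in V_\sigma^*\M_\sigma V_\sigma\quad(i=1,2,3).
$$
Then $C^*(L)$ embeds fully in $G$.
\end{lemma}

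\begin{proof}
Only (E1) has to be checked. The minimal dilation for $\sigma\oplus\tau$ is the direct sum of those for $\sigma$ and $\tau$. Looking at corners of the commutant, we may therefore assume that $\tau=\sigma$, and we drop the subscripts.

An operator $T\in\M'$ commutes with $VV^*$, so $TV=VT_0$ for some $T_0$. This $T_0$ commutes with $V^*\M V$, hence with $\sigma(L)$. It determines $T$, by minimality.

Conversely, a unitary $T_0\in\sigma(L)'$ commutes with every $\sigma(\Phi(g))$. So $\pi(g)Vv\mapsto\pi(g)VT_0v$ preserves inner products and defines an operator $T\in\M'$ with $TV=VT_0$. Since unitaries span $\sigma(L)'$, the map $T\mapsto T_0$ is onto.
\end{proof}

\subsection{Equations in a free group}

Let $\mu$ be the probability measure on $F$ with mass $1/2$ at $e$ and mass $1/8$ at each of $a^{\pm1},b^{\pm1}$. Set $\mu_n=\mu^{*n}$. We call $S\subset F$ \textbf{negligible} if $\lim_n\mu_n(S)=0$. Finite unions of negligible sets are negligible. So are their two-sided translates, because
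$$
\mu_{n+|u|+|v|}(uSv)\geq\mu_{|u|}(u)\,\mu_n(S)\,\mu_{|v|}(v).
$$

\begin{lemma}\label{Lem-Random}
\begin{itemize}
\item[(i)] A left or right coset of a subgroup of infinite index in $F$ is negligible.
\item[(ii)] Let $W\neq e$ be an element of the free product of $F$ with the free group on $X_1,\dots,X_r$. Let $k_1,\dots,k_r$ be independent random elements of $F$ with laws $\mu_{n_1},\dots,\mu_{n_r}$. Then the probability that $W(k_1,\dots,k_r)=e$ tends to $0$ as $\min_jn_j\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In any unitary representation of $F$, the measure $\mu$ acts as a positive contraction. Its powers converge strongly to the projection onto the invariant vectors. In $\ell^2(F/U)$, with $U$ of infinite index, this projection is $0$.

(ii) Let $k$ have law $\mu_n$. By (i), $|k|\to\infty$ in probability. Given its length, $k$ is a uniformly distributed reduced word, and the letters of such a word form an irreducible aperiodic stationary Markov chain. So, in the compactification $F\cup\partial F$, the pair $(k,k^{-1})$ converges in law to a pair of independent points of $\partial F$, each with the uniform law. This law has no atoms.

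Write $W=f_0Y_1f_1\cdots Y_lf_l$, where $f_i\in F$, each $Y_i$ is some $X_j^{\pm1}$, and $f_i\neq e$ whenever $Y_{i+1}=Y_i^{-1}$. We may assume that $l\geq1$. Let $y_i$ be the value taken by $Y_i$.

The pair $(y_i^{-1},f_iy_{i+1})$ converges in law to a pair of boundary points which are almost surely distinct. Indeed, either these points are independent, or they are of the form $\xi$ and $f_i\xi$ with $f_i\neq e$; such an $f_i$ fixes only two points of $\partial F$. Hence the number of letters cancelled in $y_if_iy_{i+1}$ is bounded in probability. As $|y_i|\to\infty$, with probability tending to $1$ a middle part of every $y_i$ survives in $W(k_1,\dots,k_r)$.
\end{proof}

Assume now that $F$ is a subgroup of a group $G$. The \textbf{virtual centralizer} of $F$ is
$$
Z=\{z\in G\mid\text{the centralizer of $z$ in $F$ has finite index in }F\}.
$$
It is a subgroup of $G$ normalized by $F$, and $Z\cap F=\{e\}$. For $x,y\in G$ and $W\in F*\langle X\rangle$, set
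$$
S(x,y,W)=\{k\in F\mid x^{-1}ky=W(k)\}.
$$
The next lemma says that an equation of this kind has many solutions only for an obvious reason.

\begin{lemma}\label{Lem-Equation}
If $S(x,y,W)$ is not negligible, then $W=uXv$ for some $u,v\in F$, and $xu\in Z$.
\end{lemma}

\begin{proof}
Set $S=S(x,y,W)$. There is $\delta>0$ such that $\mu_n(S)\geq\delta$ for infinitely many $n$. For such an $n$, let $k_1,k_2,l_1,l_2$ be independent, the $k_i$ with law $\mu_{\lfloor n/2\rfloor}$ and the $l_j$ with law $\mu_{\lceil n/2\rceil}$. By two applications of the Cauchy--Schwarz inequality, all four products $k_il_j$ lie in $S$ with probability at least $\delta^4$. When they do,
$$
W(k_1l_1)W(k_2l_1)^{-1}=x^{-1}k_1k_2^{-1}x=W(k_1l_2)W(k_2l_2)^{-1}.
$$
By Lemma~\ref{Lem-Random}(ii), the two outer expressions are equal as words in four variables. Substituting $e$ for $k_2$ and $l_2$, we obtain
$$
W(XY)=W(X)\,W(e)^{-1}\,W(Y)\qquad\text{in }F*\langle X\rangle*\langle Y\rangle.
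$$

In the normal form of the right hand side, no letter $Y^{\pm1}$ precedes a letter $X^{\pm1}$. Write $W=f_0X^{e_1}f_1\cdots X^{e_l}f_l$ in normal form. Then $f_0(XY)^{e_1}f_1\cdots(XY)^{e_l}f_l$ involves no cancellation. So either $l=0$, or $l=1$ and $e_1=1$. If $l=0$, then $S$ has at most one element and is negligible. Hence $W=uXv$.

For $k,k'\in S$, we now have $x^{-1}kk'^{-1}x=ukk'^{-1}u^{-1}$. So $S$ lies in one coset of the centralizer of $xu$ in $F$. This centralizer has finite index, by Lemma~\ref{Lem-Random}(i).
\end{proof}

\subsection{Marked elements}

For $n\geq1$, we call $k\in F$ \textbf{$n$-marked} if $|k|>2n+2$, the reduced word $k$ begins with $a^nb$, and the reduced word $k^{-1}$ begins with $a^nb^{-1}$.

\begin{lemma}\label{Lem-Marked}
\begin{itemize}
\item[(i)] If $k_n$ is $n$-marked for each $n$ in some set of indices, then the $k_n$ form a free basis of the subgroup which they generate.
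\item[(ii)] Let $U$ be a normal subgroup of finite index in $F$, and let $f\in F$. The set of $n$-marked elements of $fU$ is not negligible.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In a reduced word in the $k_n^{\pm1}$, at most $n$ letters are cancelled at each end of an occurrence of $k_n^{\pm1}$.

(ii) Let $q=[F:U]$. Take $u\in\{(a^nb)^q,(a^nba)^q\}$ and $v\in\{(a^nb^{-1})^{-q},(a^nb^{-1}a)^{-q}\}$; these elements lie in $U$. For every $w\neq e$ in $fU$, one of the four products $uwv$ involves no cancellation, and it is then an $n$-marked element of $fU$. So $F$ is covered by a finite set and finitely many translates of the set in question.
\end{proof}

Given a sequence $(k_n)_{n\geq1}$ with $k_n$ being $n$-marked, we will use the following notation. We let $M$ be the subgroup generated by the $k_n$, and $\Vert m\Vert$ the length of $m\in M$ in this basis. We define a homomorphism $\beta:M\to L$ by
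$$
\beta(k_n)=s_n\quad(n\leq3),\qquad\beta(k_n)=e\quad(n>3).
$$
Since $\beta(m)$ has length at most $\Vert m\Vert$, \emph{each ball of $M$ has finite image in $L$}.

Finally, we fix $t\in(0,1)$. The function $m\mapsto t^{\Vert m\Vert}$ is positive definite on $M$ \cite{Haa}; it is a coefficient of the Julg--Valette representation attached to the Cayley tree of $M$.

\section{Proofs of Theorem~\ref{Theorem1} and Corollary~\ref{Cor1}}\label{S2}

\subsection{Proof of Theorem~\ref{Theorem1}}

We may assume that $F\subset G$. Let $Z$ be the virtual centralizer of $F$, and set $H_0=ZF\cong Z\rtimes F$. We write each $h\in H_0$ as
$$
h=c(h)\,p(h),\qquad c(h)\in Z,\quad p(h)\in F.
$$
The map $p$ is a homomorphism.

Let $G_1\subset G_2\subset\cdots$ be finite sets with union $G$. Let $U_n$ be the intersection of the subgroups of $F$ of index at most $n$; it is normal and of finite index. Set $f_n=e$, $a$ or $b$ according as $n\equiv0$, $1$ or $2$ modulo $3$.

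\step{First} We construct the sequence $(k_n)_{n\geq1}$.

Assume that $k_1,\dots,k_{n-1}$ have been chosen. Let $\W_n\subset F*\langle X\rangle$ be the finite set of reduced words of length at most $n$ in $k_1,\dots,k_{n-1},X$ and their inverses. Let
$$
E_n=H_0\cap\{x^{-1}k_jy\mid x,y\in G_n,\ j<n\}.
$$
We choose an $n$-marked element $k_n\in f_nU_n$ such that:
\begin{itemize}
\item[(a)] $W(k_n)\notin p(E_n)$ for every $W\in\W_n$ in which $X$ occurs;
\item[(b)] $k_n$ belongs to none of the \emph{negligible} sets of the form $S(xz,y,W)$ with $x,y\in G_n$, $z\in c(E_n)$ and $W\in\W_n$.
\end{itemize}
This is possible. A word $W$ as in (a) does not belong to $F$, by Lemma~\ref{Lem-Marked}(i). So, by Lemma~\ref{Lem-Random}(ii), the two conditions exclude only a negligible set, and Lemma~\ref{Lem-Marked}(ii) applies.

Let $M$ and $\beta$ be attached to this sequence, and set $H=ZM$.

\step{Second} Let $x\in G\setminus H$, $y\in G$ and $r\geq0$. Set $h_n=x^{-1}k_ny$, and choose $n_0\geq r$ with $x,y\in G_{n_0}$. We claim that $n\mapsto c(h_n)$ is injective on
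$$
I=\{n\geq n_0\mid h_n\in H\text{ and }\Vert p(h_n)\Vert\leq r\}.
$$

Indeed, let $n\in I$. Assume that the largest index $j$ for which $k_j$ occurs in $p(h_n)$ satisfies $j>n$. Then $p(h_n)=W(k_j)$ for some $W\in\W_j$ in which $X$ occurs, while $h_n\in E_j$. This contradicts (a). Hence $p(h_n)=W(k_n)$ for some $W\in\W_n$.

Assume now that $z=c(h_n)$ equals $c(h_j)$ for some $j\in I$ with $j<n$. Then $z\in c(E_n)$ and $k_n\in S(xz,y,W)$. By (b), this set is not negligible. Lemma~\ref{Lem-Equation} gives $W=uXv$ and $xzu\in Z$. As $W$ is a word in $k_1,\dots,k_{n-1},X$, we have $u\in M$. So $x\in H$, a contradiction.

\step{Third} We choose a pure state of $H_0$.

For $i\in\{0,1,2\}$ and $N\geq1$, set $I(i,N)=\{3j+i\mid 2\leq j\leq N+1\}$. For a tuple $\alpha=(i,x,y,r,w)$ with $x\in G\setminus H$, $y\in G$, $r\geq0$ and $w\in L$, set
$$
B_N^\alpha=\frac1N\sum_n x^{-1}k_ny\ \in\CCC[H].
$$
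Here the sum is over the $n\in I(i,N)$ for which $h_n=x^{-1}k_ny$ lies in $H$ and satisfies $\Vert p(h_n)\Vert=r$ and $\beta(p(h_n))=w$.

We claim that there is an extremal positive definite function $\psi$ on $H_0$, equal to $1$ on $F$, such that, along a suitable subsequence of the integers $N$,
\begin{equation}\label{Eq-psi}
\psi(B_N^\alpha)\to0\qquad\text{for every }\alpha.
\end{equation}

Indeed, the positive definite functions on $H_0$ which equal $1$ on $F$ form a closed face of the compact metrizable convex set of normalized positive definite functions. This face contains $\Un_F$. By Choquet's theorem, $\Un_F=\int\psi\,d\eta(\psi)$ for a probability measure $\eta$ carried by the extreme points of the face.

Observe that $h_n^{-1}h_{n'}\in F$ if and only if $c(h_n)=c(h_{n'})$. By the second step, this holds for at most $(1+2n_0)N$ of the pairs $(n,n')$ occurring in $B_N^\alpha$. So
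$$
\int|\psi(B_N^\alpha)|^2\,d\eta(\psi)\leq\Un_F\big((B_N^\alpha)^*B_N^\alpha\big)\leq\frac{1+2n_0}{N}.
$$
There are countably many tuples $\alpha$. By a diagonal argument, there is one subsequence along which \eqref{Eq-psi} holds for $\eta$-almost every $\psi$. This proves the claim.

\vskip.2cm
We now define $\Phi:G\to C^*(L)$ by
$$
\Phi(g)=\begin{cases}\psi(g)\,t^{\Vert p(g)\Vert}\,\beta(p(g))&\text{if }g\in H,\\ 0&\text{otherwise.}\end{cases}
$$
Let $(\sigma,\K)$ be a representation of $L$. On $H$, the function $\sigma\circ\Phi$ is the product of a unitary representation and two scalar positive definite functions. Its extension by zero is therefore positive definite on $G$. Let $(\pi,\H,V)$ be its minimal dilation, and set $\M=\pi(G)''$.

Let $(\rho,\K_\rho,\xi)$ be the GNS triple of $\psi$. The representation $\rho$ of $H_0$ is irreducible. The vector $\xi$ is fixed by $F$, so $\rho(Z)\xi$ is total in $\K_\rho$. Since $\Phi=\psi$ on $Z$, the formula
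$$
J(\rho(z)\xi\otimes v)=\pi(z)Vv\qquad(z\in Z,\ v\in\K)
$$
defines an isometry $J:\K_\rho\otimes\K\to\H$. Taking inner products with the vectors $\rho(z)\xi\otimes v'$, we find that
\begin{equation}\label{Eq-J}
J^*\pi(y)Vv=\begin{cases}t^{\Vert p(y)\Vert}\,\rho(y)\xi\otimes\sigma(\beta(p(y)))v&\text{if }y\in H,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\step{Fourth} Let $i\in\{0,1,2\}$, and let $f\in\{e,a,b\}$ be the common value of $f_n$ for $n\equiv i$ modulo $3$. We claim that, along the subsequence of the third step,
$$
A_N:=\frac1N\sum_{n\in I(i,N)}\pi(k_n)\longrightarrow t\,J(\rho(f)\otimes1)J^*
$$
in the weak operator topology.

Indeed, the $A_N$ are contractions and $\pi(G)V\K$ is total. So it suffices to show, for $x,y\in G$, that
\begin{equation}\label{Eq-Limit}
\frac1N\sum_{n\in I(i,N)}\sigma(\Phi(x^{-1}k_ny))\longrightarrow t\,V^*\pi(x)^*J(\rho(f)\otimes1)J^*\pi(y)V.
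\end{equation}

Assume first that $x\notin H$. The right hand side of \eqref{Eq-Limit} is $0$, by \eqref{Eq-J}. The left hand side equals
$$
\sum_{r\geq0}t^r\sum_{w\in L}\psi\big(B_N^{(i,x,y,r,w)}\big)\,\sigma(w).
$$
The terms with $r>R$ contribute an operator of norm at most $t^R$. The terms with $r\leq R$ involve only the finitely many $w$ of length at most $R$, and each of them tends to $0$ by \eqref{Eq-psi}. So \eqref{Eq-Limit} holds.

If $x\in H$ and $y\notin H$, both sides of \eqref{Eq-Limit} vanish.

Finally, let $x,y\in H$. For large $n$, we have $\beta(k_n)=e$, and $k_n$ occurs in neither $p(x)$ nor $p(y)$. Hence
$$
\Vert p(x^{-1}k_ny)\Vert=\Vert p(x)\Vert+1+\Vert p(y)\Vert.
$$
The vector $\rho(y)\xi=\rho(c(y))\xi$ is fixed by the centralizer of $c(y)$ in $F$, which contains $U_n$ for large $n$. Since $k_n\in fU_n$, we get $\rho(k_n)\rho(y)\xi=\rho(f)\rho(y)\xi$. So, for all large $n\equiv i$,
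$$
\Phi(x^{-1}k_ny)=t^{\Vert p(x)\Vert+1+\Vert p(y)\Vert}\,\langle\rho(f)\rho(y)\xi\mid\rho(x)\xi\rangle\,\beta(p(x))^{-1}\beta(p(y)).
$$
By \eqref{Eq-J}, the image of this element under $\sigma$ is the right hand side of \eqref{Eq-Limit}.

\step{Fifth} We claim that the hypotheses of Lemma~\ref{Lem-Criterion} are satisfied.

Indeed, by the fourth step, $\M$ contains $JJ^*$, $J(\rho(a)\otimes1)J^*$ and $J(\rho(b)\otimes1)J^*$. For $z\in Z$, it also contains $\pi(z)JJ^*=J(\rho(z)\otimes1)J^*$. As $\rho$ is irreducible, $\M$ contains $J(\B(\K_\rho)\otimes1)J^*$. Taking the projection onto $\CCC\xi$, we obtain $VV^*\in\M$. Moreover, $V^*\pi(k_i)V=t\,\sigma(s_i)$ for $i=1,2,3$.

Theorem~\ref{Theorem1} now follows from Lemmas~\ref{Lem-Criterion} and~\ref{Lem-Three}. \qed

\subsection{Proof of Corollary~\ref{Cor1}}

(i) Apply Lemma~\ref{Lem-Consequences}(ii); for a countable group $G'$, take $A=C^*(G')$. By Lemma~\ref{Lem-Three}, the reduction takes its values in the infinite dimensional representations. So the result also holds if, as is sometimes done, only these are admitted in $\Irr(G)$.

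\medskip\noindent
(ii) By (i), applied to $G$ and to $F_2$, each of the two duals is Borel reducible to the other. Unitary equivalence of irreducible representations is a Borel equivalence relation \cite{HjT}, and it is the orbit relation of an action of a Polish group. If two such relations are Borel bireducible, then there is a bijection between their quotients which lifts, together with its inverse, to a Borel map (see \cite{KeM}). This bijection is an isomorphism of the quotient Borel structures.

\medskip\noindent
(iii) Represent $\N$ faithfully on a separable Hilbert space. Apply Lemma~\ref{Lem-Consequences}(i) to the identity representation of a separable unital $C^*$-algebra which is weakly dense in $\N'$, respectively in $\N$.

\medskip
A non-amenable countable linear group has a non-amenable finitely generated subgroup, so it contains $F_2$ by the Tits alternative \cite{Tit}. An amenable group is not representation universal, by \cite{Lup}. This proves the last assertion. \qed

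\section{Proofs of Theorem~\ref{Theorem2} and Corollary~\ref{Cor2}}\label{S3}

\subsection{Proof of Theorem~\ref{Theorem2}}

Let $\Omega=\widehat C^{\,\Gamma}$ be the compact dual group of $C^{(\Gamma)}$, with its normalized Haar measure $\lambda$. This measure has no atoms. The action of $\Gamma$ on $(\Omega,\lambda)$ is a non-trivial Bernoulli shift, and it is essentially free. We use the following theorem of Bowen \cite{Bow}, proved by Gaboriau and Lyons \cite{GaL} for base spaces without atoms:

\medskip\noindent
\emph{For every non-trivial Bernoulli shift of a non-amenable countable group $\Gamma$, there is an essentially free, ergodic, measure preserving action of $F$ on the same space such that $Fx\subset\Gamma x$ for almost every $x$.}
\medskip

After discarding a null set, we assume that both actions are free and that this inclusion always holds. Let $\kappa$ be the Koopman representation of $F$ on $L^2(\Omega)$.

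\step{First} We claim that there are $n$-marked elements $k_n\in F$ such that the group generated by $\{k_n\mid n>3\}$ acts ergodically on $\Omega$.

Indeed, fix $n$ and a measurable set $B\subset\Omega$. For $q\geq1$, set $u=a^nb^q$ and $v=b^qa^{-n}$. The element $uwv$ is $n$-marked as soon as $|w|>2q$ and $w$ neither begins nor ends with $b^{-q}$. If $w$ has law $\mu_l$ and $l$ is large, this happens with probability at least $1-3^{1-q}$. On the other hand, since $F$ acts ergodically,
$$
\lim_{l\to\infty}\sum_{w\in F}\mu_l(w)\,\lambda(uwvB\cap B)=\lambda(B)^2.
$$
Taking $q$ large, we find an $n$-marked $k$ with $\lambda(kB\cap B)\leq\lambda(B)^2+1/n$.

Let $(B_n)_n$ be a dense sequence in the measure algebra, with each term repeated infinitely often. Choose $k_n$ in this way for $B=B_n$. A set $B$ invariant under all $k_n$ with $n>3$ then satisfies $\lambda(B)\leq\lambda(B)^2$. This proves the claim.

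\vskip.2cm
Let $M$ and $\beta$ be attached to this sequence. As $M$ is free, any sequence of measurable functions $\chi_n:\Omega\to\TT$ determines a cocycle $\chi:M\times\Omega\to\TT$, through
$$
\chi(k_n,x)=\chi_n(x),\qquad\chi(mm',x)=\chi(m,m'x)\,\chi(m',x).
$$

\step{Second} We choose the functions $\chi_n$.

Consider the tuples $\alpha=(\gamma,\gamma',f,f',r,w)$, where $\gamma,\gamma'\in\Gamma$, $f$ and $f'$ are characters of $\Omega$, $r\geq0$ and $w\in L$. There are countably many of them. Let $\Omega_n^\alpha$ be the set of $x\in\Omega$ such that $\gamma x\notin Mx$ and
$$
\gamma'k_nx=m_n(x)\gamma x\quad\text{for some }m_n(x)\in M\text{ with }\Vert m_n(x)\Vert=r,\ \beta(m_n(x))=w.
$$
Set
$$
I_n^\alpha=\int_{\Omega_n^\alpha}f(x)\,\overline{f'(k_nx)}\;\overline{\chi_n(x)}\,\chi(m_n(x),\gamma x)\,d\lambda(x).
$$
We claim that the $\chi_n$ can be chosen so that $\lim_nI_n^\alpha=0$ for every $\alpha$.

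Indeed, for each $n$, take a finite measurable partition $\mathcal P_n$ of $\Omega$. Let $\chi_n$ be constant on each cell of $\mathcal P_n$, all these constants being independent and uniformly distributed on $\TT$.

For $x\in\Omega_n^\alpha$, the number $\chi(m_n(x),\gamma x)$ is a product of $r$ factors of the form $\chi_j(y)^{\pm1}$, taken at points $y=y_1(x),\dots,y_r(x)$ of $M\gamma x$. These points depend measurably on $x$ and do not depend on the partitions. They are different from $x$, since $\gamma x\notin Mx$.

Write $|I_n^\alpha|^2$ as an integral over pairs $(x,x')$. Assume that the cell of $x$ in $\mathcal P_n$ contains none of the points
$$
x',\quad y_1(x),\dots,y_r(x),\quad y_1(x'),\dots,y_r(x').
$$
Then the random variable $\chi_n(x)$ occurs exactly once in the integrand, whose expectation is therefore $0$.

For almost every $(x,x')$, these $2r+1$ points are all different from $x$. So, if $\mathcal P_n$ is taken far enough in a refining sequence of partitions which separates points, the expectation of $|I_n^\alpha|^2$ is as small as we wish, whatever the other partitions are. We make it at most $2^{-n}$ for the first $n$ tuples $\alpha$. Then, almost surely, $\sum_n|I_n^\alpha|^2<\infty$ for every $\alpha$. This proves the claim.

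\vskip.2cm
We fix such a cocycle. On the orbit relation $R=\{(x,y)\mid y\in\Gamma x\}$, define a kernel with values in $\CCC[L]$ by
$$
\Theta(mx,x)=t^{\Vert m\Vert}\,\chi(m,x)\,\beta(m)\quad(m\in M),\qquad\Theta(y,x)=0\quad\text{if }y\notin Mx.
$$
Let $(\sigma,\K)$ be a representation of $L$. The kernel $\sigma\circ\Theta$ is positive definite on every $\Gamma$-orbit. Indeed, it vanishes between different $M$-orbits, and
$$
\Theta(m'x,mx)=t^{\Vert m'm^{-1}\Vert}\,\big(\chi(m',x)\beta(m')\big)\big(\chi(m,x)\beta(m)\big)^*.
$$

Consider the bounded measurable functions $\xi:R\to\K$ for which the number of $y$ with $\xi(x,y)\neq0$ is bounded in $x$. Let $\H$ be the separated completion of this space for the form
$$
\langle\xi\mid\xi'\rangle=\int_\Omega\sum_{y,z\in\Gamma x}\langle\sigma(\Theta(z,y))\,\xi(x,y)\mid\xi'(x,z)\rangle\,d\lambda(x).
$$
For $f\in L^\infty(\Omega)$ and $\gamma\in\Gamma$, set
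$$
(\pi(f)\xi)(x,y)=f(x)\,\xi(x,y),\qquad(\pi(\gamma)\xi)(x,y)=\xi(\gamma^{-1}x,y).
$$
Viewing $C^{(\Gamma)}$ as the group of characters of $\Omega$, we obtain a unitary representation $\pi$ of $G=C\wr\Gamma$. The algebra $\M=\pi(G)''$ contains $\pi(L^\infty(\Omega))$, because $\pi$ is normal on $L^\infty(\Omega)$.

Let $J:L^2(\Omega)\otimes\K\to\H$ be the isometry onto the functions supported on the diagonal, and set $Vv=J(1\otimes v)$. We have
$$
(J^*\xi)(x)=\sum_{y\in\Gamma x}\sigma(\Theta(x,y))\,\xi(x,y).
$$
The vectors $\pi(g)Vv$ are total in $\H$. Moreover, $V^*\pi(g)V=\sigma(\Phi(g))$, where
$$
\Phi(f\gamma)=\int_\Omega f(x)\,\Theta(x,\gamma^{-1}x)\,d\lambda(x)\ \in\ell^1(L)\qquad(f\in C^{(\Gamma)},\ \gamma\in\Gamma).
$$
So $(\pi,V)$ is the minimal dilation of $\sigma\circ\Phi$.

Define unitaries $u_n$ on $\H$ by $(u_n\xi)(k_nx,y)=\overline{\chi_n(x)}\,\xi(x,y)$. They belong to $\M$, since
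$$
u_n=\sum_{\gamma\in\Gamma}\pi(\gamma)\,\pi\big(\overline{\chi_n}\,\Un_{\{x\mid k_nx=\gamma x\}}\big)
$$
in the strong topology. By the definition of $\Theta$,
\begin{equation}\label{Eq-Compress}
J^*u_nJ=t\,\kappa(k_n)\otimes\sigma(\beta(k_n)).
\end{equation}

\step{Third} We claim that $u_n-t\,J(\kappa(k_n)\otimes1)J^*\to0$ in the weak operator topology.

Indeed, it suffices to test this on vectors of the form
$$
\xi(x,y)=f(x)\Un_{\{y=\gamma x\}}\,v,\qquad\xi'(x,y)=f'(x)\Un_{\{y=\gamma'x\}}\,v',
$$
where $f$ and $f'$ are characters of $\Omega$. The corresponding coefficient is
$$
\int_\Omega f(x)\,\overline{f'(k_nx)}\,\langle\sigma(D_n(x))v\mid v'\rangle\,d\lambda(x),
$$
where
$$
D_n(x)=\overline{\chi_n(x)}\,\Theta(\gamma'k_nx,\gamma x)-t\,\Theta(\gamma'k_nx,k_nx)\,\Theta(x,\gamma x).
$$

On the set where $\gamma x\notin Mx$, the second term of $D_n$ vanishes. The integral over this set is
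$$
\sum_{r\geq0}t^r\sum_{w\in L}I_n^{(\gamma,\gamma',f,f',r,w)}\,\langle\sigma(w)v\mid v'\rangle.
$$
The terms with $r>r_0$ contribute at most $t^{r_0}\Vert v\Vert\Vert v'\Vert$. There remain finitely many terms, and each tends to $0$ by the second step. So this integral tends to $0$.

Assume now that $x=m\gamma x$ with $m\in M$. If $\gamma'k_nx\notin Mx$, both terms of $D_n(x)$ vanish. Otherwise, $\gamma'k_nx=m'k_nx$ with $m'\in M$. If $n>3$ and $k_n$ occurs in neither $m$ nor $m'$, then $\Vert m'k_nm\Vert=\Vert m'\Vert+1+\Vert m\Vert$, and the cocycle identity gives $D_n(x)=0$.

Now $m$ is a fixed measurable function of $x$, and $m'$ is a fixed measurable function of $k_nx$. Each word involves only finitely many generators, and $k_n$ preserves $\lambda$. So the measure of the set of $x$ for which $k_n$ occurs in $m$ or $m'$ tends to $0$. As $\Vert D_n(x)\Vert\leq2$, the claim follows.

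\step{Fourth} We claim that the hypotheses of Lemma~\ref{Lem-Criterion} are satisfied.

Indeed, let $T$ be a weak cluster point of the sequence $(\kappa(k_n))_n$. It fixes the constant functions. By the third step, $J(T\otimes1)J^*\in\M$. The space of vectors fixed by this operator lies between $V\K$ and the range of $J$, and its projection belongs to $\M$. The translates of this space under $\pi(L^\infty(\Omega))$ span a dense subspace of the range of $J$. Hence $JJ^*\in\M$.

By \eqref{Eq-Compress}, $\M$ then contains $J(\kappa(k_n)\otimes1)J^*$ for every $n>3$. By the first step, the space of vectors fixed by all these operators is $V\K$. So $VV^*\in\M$. Finally, \eqref{Eq-Compress} gives $V^*u_iV=t\,\sigma(s_i)$ for $i=1,2,3$.

By Lemmas~\ref{Lem-Criterion} and~\ref{Lem-Three}, every separable unital $C^*$-algebra embeds fully in $G$. This is the only property of $G$ which was used in the proof of Items (i)--(iii) of Corollary~\ref{Cor1}. \qed

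\subsection{Proof of Corollary~\ref{Cor2}}

(i) If $\Gamma$ is not amenable, apply Theorem~\ref{Theorem2}. If $\Gamma$ is amenable, then so is $(\ZZ/2\ZZ)\wr\Gamma$, which is therefore not representation universal \cite{Lup}.

\medskip\noindent
(ii) By Adian's theorem \cite{Adi}, $B(2,n)$ is not amenable for odd $n\geq665$. The group $(\ZZ/q\ZZ)\wr B(2,n)$ has three generators, and its exponent divides $nq$. So it is a quotient of $B(d,nq)$ for $d\geq3$. It is representation universal by Theorem~\ref{Theorem2}, and this property passes from a quotient to the group itself. \qed

\end{document}
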